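\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ngo}{\mathfrak{n}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ricci}{\operatorname{Rc}}

\title[Stably Ricci-diagonal bases are nice]{A short proof that stably
Ricci-diagonal bases of nilpotent Lie algebras are nice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Lauret and Will, the bases of a nilpotent Lie algebra in which
every diagonal left-invariant metric has a diagonal Ricci tensor are exactly
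the nice bases. This note gives a short proof, which only compares
coefficients in the formula for the Ricci tensor and uses that a nilpotent
operator has trace zero. The proof also covers a case that the original
argument passes over.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Since the work of Milnor \cite{Mln} in dimension three, a standard way to study
left-invariant metrics on a Lie group has been to look for a basis of its Lie
algebra in which both the metric and its Ricci tensor are diagonal. Following
Payne \cite{Pyn}, a basis $\{X_1,\dots,X_n\}$ is called {\it stably
Ricci-diagonal} if $\ricci(X_l,X_m)=0$ for all $l\ne m$ and for every inner
product that makes the basis orthogonal. The Ricci flow then preserves these
diagonal metrics, and on them it is a system of only $n$ ordinary differential
equations.

The algebraic counterpart of this notion goes back to \cite{LW1}. A basis is
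{\it nice} if each bracket $[X_i,X_j]$ has at most one nonzero coordinate and,
for each $i$, no basis vector occurs in two of the brackets
$[X_i,X_1],\dots,[X_i,X_n]$. Such bases are a basic tool in the theory of
nilsolitons (see \cite{Nkl}). We refer to \cite{CR,DG} for their existence and
classification.

For a real nilpotent Lie algebra $\ngo$ with an inner product and an
orthonormal basis $\{E_i\}$, the Ricci tensor of the corresponding
left-invariant metric is (see the Appendix)
\begin{equation}\label{ricci}
\ricci(X,Y)=\tfrac14\sum_{i,j}\la[E_i,E_j],X\ra\la[E_i,E_j],Y\ra
-\tfrac12\sum_i\la[E_i,X],[E_i,Y]\ra .
\end{equation}
One reads off from this formula that nice bases are stably Ricci-diagonal. The
substance of the following result is the converse.

\begin{theorem}[Lauret--Will {\cite[Theorem 1.1]{LW2}}]\label{main}
Let $\ngo$ be a real nilpotent Lie algebra. The stably Ricci-diagonal bases of
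$\ngo$ are precisely its nice bases.
\end{theorem}

Lauret and Will identify the Ricci operator with the moment map of the
$\mathrm{GL}_n(\RR)$-action on $\Lambda^2(\RR^n)^*\otimes\RR^n$ and translate
niceness into a condition on roots and weights. They then separate the terms of
an off-diagonal Ricci entry along a generic one-parameter group of diagonal
matrices. Fern\'andez-Culma \cite{Frn} extended this approach to real reductive
representations. Krishnan \cite{Krs} proved an analogue of the theorem for
compact Lie groups and homogeneous spaces, by evaluating the Ricci tensor at a
list of test metrics and solving the resulting linear systems.

The proof below keeps from \cite{LW2} the idea of separating terms by their
dependence on the metric and, like \cite{Krs}, works directly with the
structural constants. It needs no moment map, roots, weights or special
metrics. Each off-diagonal Ricci entry is a Laurent polynomial in the entries
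of the metric, and the products whose vanishing defines niceness are its
coefficients, provided that $X_l$ never occurs in $[X_i,X_l]$. The new
ingredient is a trace argument which proves this proviso (Lemma \ref{diag}). In
\cite{LW2} the proviso is taken to follow from nilpotency alone, which it does
not (see Remark \ref{gap}).

The proof takes up Sections \ref{prelim} and \ref{proof}. Section \ref{beyond},
which is not needed for it, shows what remains true without nilpotency.

\section{Preliminaries}\label{prelim}

Fix a basis $\{X_1,\dots,X_n\}$ of $\ngo$ and write
$[X_i,X_j]=\sum_k c_{ij}^kX_k$. By definition, the basis is nice if and only if
\begin{equation}\label{nice}
c_{ij}^l\,c_{ij}^m=0 \quad\text{and}\quad c_{il}^k\,c_{im}^k=0,
\qquad\text{for all } i,j,k \text{ and all } l\ne m.
\end{equation}
A diagonal metric is given by arbitrary positive numbers $x_i=\la X_i,X_i\ra$.
Taking $E_i=X_i/\sqrt{x_i}$ in \eqref{ricci}, we get
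\begin{equation}\label{key}
2\ricci(X_l,X_m)=\sum_{i<j}c_{ij}^l\,c_{ij}^m\,\frac{x_lx_m}{x_ix_j}
-\sum_{i,k}c_{il}^k\,c_{im}^k\,\frac{x_k}{x_i}.
\end{equation}
If this expression vanishes for all positive $x_1,\dots,x_n$, then the total
coefficient of each Laurent monomial in it is zero, since multiplying by
$x_1\cdots x_n$ gives a polynomial that vanishes on an open set.

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{lemma}\label{diag}
In a stably Ricci-diagonal basis of $\ngo$, one has $c_{il}^l=0$ for all $i,l$.
\end{lemma}

\begin{proof}
Let $i,l,m$ be distinct. The monomial $x_m/x_i$ occurs exactly twice in
\eqref{key}: in the first sum for the pair of indices $\{i,l\}$, and in the
second for the pair $(i,m)$. Hence
\begin{equation}\label{coef}
c_{il}^m\,(c_{il}^l-c_{im}^m)=0 .
\end{equation}
Now fix $i$ and a real number $a\ne0$, and set $J=\{l:c_{il}^l=a\}$, so that
$i\notin J$. If $l\in J$ and $c_{il}^m\ne0$, then \eqref{coef} shows that $m=i$
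or $m\in J$. Thus $\ad X_i$ preserves the span of $X_i$ and the $X_l$ with
$l\in J$. Its restriction to this subspace is nilpotent and has trace $a|J|$,
so $J$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the basis is nice and $l\ne m$, then every term of \eqref{key} is zero by
\eqref{nice}.

Conversely, let the basis be stably Ricci-diagonal and fix $l\ne m$. By Lemma
\ref{diag} and skew-symmetry, a nonzero structural constant has three distinct
indices. A nonzero term of \eqref{key} therefore has $i,j\notin\{l,m\}$ if it
lies in the first sum, and $k\ne i$ if it lies in the second. So its monomial,
$x_lx_m/(x_ix_j)$ or $x_k/x_i$, is already in lowest terms, and it determines
both the sum and the indices it came from. No two nonzero terms can then share
a monomial. Since \eqref{key} vanishes identically, every term is zero, which
is \eqref{nice}.
\end{proof}

\begin{remark}\label{gap}
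In the arXiv version of \cite{LW2}, the representation
$\Lambda^2(\RR^n)^*\otimes\RR^n$ is stated to be multiplicity free (Section 3),
and nilpotency is said to give $k\ne i,j$ whenever $c_{ij}^k\ne0$ (proof of
Lemma 4.1). Accordingly, the final step there treats different terms as having
different exponents. However, for fixed $i$ the constants $c_{il}^l$, $l\ne i$,
all belong to the same weight, and they need not vanish in an arbitrary basis.
For instance, in the Heisenberg algebra $[X,Y]=Z$, the basis $X_1=X$, $X_2=Y$,
$X_3=Y+Z$ has $[X_1,X_2]=X_3-X_2$. Two nonzero terms can then share a monomial,
as in \eqref{coef}. Lemma \ref{diag} rules this out for stably Ricci-diagonal
bases.
\end{remark}

\section{Non-nilpotent Lie groups}\label{beyond}

Both implications of Theorem \ref{main} fail for general Lie algebras (see
\cite[Section 5]{LW2}). The last step of our proof still applies when the
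conclusion of Lemma \ref{diag} is known in advance.

\begin{proposition}\label{general}
Let $\ggo$ be a real Lie algebra with Killing form $B$. A basis of $\ggo$ with
$c_{il}^l=0$ for all $i,l$ is stably Ricci-diagonal if and only if it is nice
and $B$-orthogonal.
\end{proposition}

\begin{proof}
Each $\ad X_i$ is traceless, so by \eqref{ricci2} the only change in
\eqref{key} is the additional constant term $-B(X_l,X_m)$. For $l\ne m$, the
monomials of the other nonzero terms are nonconstant and pairwise different, as
in the proof of Theorem \ref{main}. Thus $\ricci(X_l,X_m)$ vanishes identically
if and only if each term does.
\end{proof}

If the basis is orthonormal for a bi-invariant metric, then $c_{ij}^k$ is
skew-symmetric in all three indices. The proposition applies, and
$B(X_l,X_m)=-\sum_{i,k}c_{il}^kc_{im}^k$, so niceness implies
$B$-orthogonality. This recovers the result of Krishnan \cite{Krs} for compact
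Lie groups: such a basis is stably Ricci-diagonal exactly when it is nice.

Finally, the cancellation allowed by \eqref{coef} does occur, so nilpotency is
needed in Lemma \ref{diag} for more than the validity of \eqref{ricci}.

\begin{example}
Consider the unimodular solvable Lie algebra defined by
$$
[X_1,X_2]=X_2+X_3,\qquad [X_1,X_3]=X_3,\qquad [X_1,X_4]=-2X_4 .
$$
Its Killing form is diagonal, so \eqref{key} holds for $l\ne m$. Nonzero terms
appear only for $\{l,m\}=\{2,3\}$, where they give $x_3/x_1-x_3/x_1=0$. The
basis is therefore stably Ricci-diagonal, although it is not nice.
\end{example}

\section{Appendix: the Ricci tensor of a unimodular Lie group}

Let $\ggo$ be a real Lie algebra with $\tr\ad X=0$ for all $X\in\ggo$, and let
$B(X,Y)=\tr(\ad X\ad Y)$. For any inner product on $\ggo$ with orthonormal
basis $\{E_i\}$, the Ricci tensor of the associated left-invariant metric is
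\cite[7.38]{Bss}
\begin{equation}\label{ricci2}
\begin{split}
\ricci(X,Y)={}&\tfrac14\sum_{i,j}\la[E_i,E_j],X\ra\la[E_i,E_j],Y\ra\\
&-\tfrac12\sum_i\la[E_i,X],[E_i,Y]\ra-\tfrac12B(X,Y).
\end{split}
\end{equation}
When $\ggo$ is nilpotent, the operators $\ad X$ and $\ad X\ad Y$ are nilpotent
and hence traceless, and \eqref{ricci2} reduces to \eqref{ricci}.

\end{document}
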